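# A short self-contained proof of the Ingalls–Thomas bijections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove all the bijections in the main theorem of Ingalls and Thomas from textbook facts and the Laurent phenomenon. This includes the bijection with clusters, which they quote from Caldero and Keller. The bijection with noncrossing partitions is obtained for every acyclic quiver.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field and $Q$ a finite acyclic quiver.

**Theorem.** *There are bijections between:*

1. *clusters of the cluster algebra of $Q$;*
2. *basic cluster-tilting objects of the cluster category of $Q$;*
3. *basic support tilting modules in $\operatorname{rep}Q$;*
4. *finitely generated torsion classes;*
5. *finitely generated wide subcategories;*
6. *finitely generated semistable subcategories;*
7. *noncrossing partitions of $Q$;*
8. *if $Q$ is Dynkin, elements of the Cambrian lattice of $Q$.*

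*Objects are taken up to isomorphism. The sets (5) and (6) are equal, and the maps (5)→(7) and (4)→(8) are poset isomorphisms.*

This is [IT, Theorem 1.1], where (7) is restricted to Dynkin and extended Dynkin quivers. Igusa and Schiffler [IS] removed that restriction.

### Previous proofs

The simplest earlier treatments known to me are the following.

* **(2)–(6).** Obaid, Nauman, Fakieh and Ringel [ONFR] reprove (3)–(5) using tilting theory. For (6), [IT] uses exchange sequences and the Auslander–Reiten translation of the cluster category, while Yurikusa [Y] uses $\tau$-tilting theory.
* **(7).** [IT] uses Crawley-Boevey's transitivity theorem and the structure of affine types. Hubery and Krause [HK] instead use Hurwitz transitivity. The short proof of the latter in [BDSW] rests on Dyer's theorems about reflection subgroups and the Bruhat graph.
* **(8).** [IT] and [T] induct with reflection functors, changing the orientation of $Q$.
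* **(1).** Caldero and Keller [CK] use quiver Grassmannians, a multiplication theorem, and the mutation theorem of [BMR]; see also [BMRT]. Speyer and Thomas [ST] give a lighter treatment of the exchange matrices, but not of the cluster variables. They quote connectedness under mutation from Hubery [H].

### What is new

The statement is known; the contribution is the proof, which assumes none of the results just listed. Four short arguments replace them.

* A single map $\Bbbk Q\to U^0$ yields (2)–(6). Writing the stability condition as $\langle U^0,-\rangle-\dim$ makes semistability immediate (§2).
* Hurwitz transitivity follows by carrying marked letters through the defining relations of the Coxeter group (§4).
* Torsion classes match sortable elements by removing all injectives at once, with no change of orientation (§5).
* Denominator vectors give (1)→(2), and this map is injective because the only units of $\mathbb Z[x_1,\dots,x_n]$ are $\pm1$. No formula for cluster variables is needed (§6).

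Sections 2–5 cover the part of the theorem proved in [IT], and §6 proves the part quoted there. Known auxiliary lemmas are credited and proved.

### Conventions and assumed facts

Number the vertices $1,\dots,n$ so that arrows $i\to j$ have $i<j$. Put $H=\Bbbk Q$, with indecomposable projectives $P_i$ and injectives $I_i$. Write $Q_J$ for the full subquiver on $J$, $[X]\in\mathbb Z^n$ for the dimension vector, and $|X|$ for the number of non-isomorphic indecomposable summands.

Subcategories are full and closed under sums and summands. The quotients of objects of $\operatorname{add}\mathcal X$ form $\operatorname{Gen}\mathcal X$. We call $\mathcal X$ *finitely generated* (f.g.) if $\mathcal X\subseteq\operatorname{Gen}G$ for some $G\in\mathcal X$. A *torsion class* is closed under quotients and extensions. A *wide* subcategory is closed under kernels, cokernels and extensions.

Besides elementary module theory, we assume the following.

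**(F1)** [ASS] With $\operatorname{Ext}=\operatorname{Ext}^1$, the functor $\operatorname{Ext}(X,-)$ preserves epimorphisms, and $\operatorname{Ext}(-,X)$ turns monomorphisms into epimorphisms. The Euler form is
$$\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}(X,Y)=\sum_i[X]_i[Y]_i-\sum_{i\to j}[X]_i[Y]_j .$$
Every finite-dimensional hereditary $\Bbbk$-algebra is Morita equivalent to the path algebra of an acyclic quiver.

**(F2)** [BMRRT, §1] The objects of the cluster category are the sums $M\oplus P[1]$, with $M$ a module and $P$ projective. Call two objects *compatible* if they have no extensions there. Modules $X,Y$ are compatible iff $\operatorname{Ext}(X,Y)=0=\operatorname{Ext}(Y,X)$. A module $X$ is compatible with $P[1]$ iff $\operatorname{Hom}(P,X)=0$. Shifted projectives are compatible with each other.

**(F3)** [K, Proposition 3.13], [BB, §§1.3–1.4] For $\langle\beta,\beta\rangle=1$ put $s_\beta(x)=x-(\langle x,\beta\rangle+\langle\beta,x\rangle)\beta$. The $s_i=s_{e_i}$ generate a Coxeter group $W$, with defining relations of the forms $ss=1$, $st=ts$ and $sts=tst$. Its *reflections* are the conjugates of the $s_i$. If $a_1\cdots a_m=1$ with each $a_p$ simple, then each reflection occurs an even number of times among the elements $a_1\cdots a_{p-1}a_pa_{p-1}\cdots a_1$.

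Section 5 also uses standard Dynkin facts, and §6 uses the Laurent phenomenon. These are stated where needed.

An object is *rigid* if it is compatible with itself. A rigid object is *cluster-tilting* if every indecomposable compatible with it is a summand. An *exceptional* module is an indecomposable rigid one. A rigid module $M$ with support $J$ is *support tilting* if there is an exact sequence $0\to\Bbbk Q_J\to M^0\to M^1\to0$ with $M^0,M^1\in\operatorname{add}M$.

For $R=M\oplus P[1]$, put $[R]=[M]-[P]$ and
$$R^\perp=\{X:\operatorname{Hom}(M\oplus P,X)=0=\operatorname{Ext}(M,X)\}.$$
Define ${}^\perp M$ dually, and use the same notation for classes of modules. These subcategories are wide: they are closed under images by (F1), and they contain the third term of a short exact sequence whenever they contain two.

Given a linear map $\theta:\mathbb Z^n\to\mathbb Z$, a module is *semistable* if $\theta$ vanishes on it and is $\ge0$ on its quotients. Semistable modules form a wide subcategory [Ki]. Indeed, $\theta$ vanishes on the image of a map between them, hence on its kernel and cokernel, and closure under extensions is immediate.

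## 2. The sets (2)–(6)

**Lemma 1** (as in [IT]). *If $\mathcal X$ is closed under extensions, then $\operatorname{Gen}\mathcal X$ is a torsion class.*

*Proof.* Take $0\to X'\to E\to Y'\to0$ and epimorphisms $X\to X'$, $Y\to Y'$ with $X,Y\in\mathcal X$. Pull the extension back to $\operatorname{Ext}(Y,X')$ and lift it to $\operatorname{Ext}(Y,X)$. The new middle term lies in $\mathcal X$ and maps onto $E$. ∎

In particular, a rigid module $M$ generates a torsion class, and $\operatorname{Ext}(M,\operatorname{Gen}M)=0$.

Fix an f.g. torsion class $\mathcal T$ and a generator $U$ of least dimension.

**Lemma 2** (cf. [AS], [IT]). *Let $V$ be an indecomposable summand of $U$, and let $f:X\to V$ with $X\in\mathcal T$. Then $X\to\operatorname{im}f$ splits. Consequently $\operatorname{Ext}(U,\mathcal T)=0$, and $U\in\operatorname{add}G$ for every generator $G$ of $\mathcal T$.*

*Proof.* Suppose $f$ is a non-split epimorphism, and compose it with an epimorphism $U^m\to X$. No component $V\to V$ is invertible. So $V=\operatorname{rad}(\operatorname{End}V)V+V'$, where $V'$ is the sum of the images of all maps $U/V\to V$. Since the radical is nilpotent, $V=V'$, contradicting minimality.

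For general $f$, (F1) shows that $0\to\ker f\to X\to\operatorname{im}f\to0$ is the restriction of a sequence $0\to\ker f\to X'\to V\to0$. As $X'/X\cong\operatorname{coker}f$, we have $X'\in\mathcal T$. So both sequences split. ∎

Choose $a:H\to U^0$, with $U^0\in\operatorname{add}U$ of least dimension, such that every map $H\to U$ factors through $a$. (Such approximations are classical; compare [AS], [MS].) Put
$$N=\operatorname{coker}a,\qquad P=\ker a,\qquad R=N\oplus P[1].$$

**Proposition 3.**

(a) *$\operatorname{Hom}(N,U)=0$, and $\operatorname{Ext}(N,X)=0=\operatorname{Hom}(P,X)$ for all $X\in\mathcal T$.*

(b) *$U\oplus N$ is support tilting. The indecomposable summands of $P$ are the $P_i$ with $i\notin\operatorname{supp}U$.*

(c) *$U\in R^\perp\subseteq\mathcal T$, and $R^\perp$ is the category of semistable modules for $\theta=\langle R,-\rangle$.*

*Proof.* (a) A map from $N$ to an indecomposable summand of $U$ is a map $f$ on $U^0$ with $fa=0$. By Lemma 2, $\ker f$ is a summand of $U^0$. It contains $\operatorname{im}a$, so minimality gives $f=0$.

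Let $\bar H=\operatorname{im}a$ and $X\in\mathcal T$. A map $H\to X$ lifts to some $U^m$, so it factors through $a$. Hence the composite
$$\operatorname{Hom}(U^0,X)\to\operatorname{Hom}(\bar H,X)\hookrightarrow\operatorname{Hom}(H,X)$$
is onto, and so are both maps. Also $\operatorname{Ext}(U^0,X)=0$, whence $\operatorname{Ext}(\bar H,X)=0$. The two long exact sequences give the claim.

(b) Let $e$ be the sum of the vertex idempotents outside $\operatorname{supp}U$. Clearly $HeH\subseteq P$. By (a), $P$ is a sum of modules $P_i$ with $i\notin\operatorname{supp}U$, so $P=HeH$. Thus $0\to\bar H\to U^0\to N\to0$ is the required sequence.

(c) By (a), $U\in R^\perp$. If $X\in R^\perp$, every map $H\to X$ kills $P$ and extends to $U^0$, so $X\in\mathcal T$.

For $X\in\mathcal T$ we have $\theta(X)=\dim\operatorname{Hom}(N,X)\ge0$, with equality exactly when $X\in R^\perp$. So the semistable modules in $\mathcal T$ form $R^\perp$. A module outside $\mathcal T$ has a quotient $Y\ne0$ with $\operatorname{Hom}(U,Y)=0$. It is not semistable, because $[R]=[U^0]-[H]$ gives
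$$\theta(Y)=\langle U^0,Y\rangle-\dim Y<0.\qquad∎$$

**Lemma 4** (classical). *Let $M$ be support tilting with support $J$.*

(a) *$\operatorname{Gen}M=\{X\in\operatorname{rep}Q_J:\operatorname{Ext}(M,X)=0\}$. In particular, it contains the injectives of $\operatorname{rep}Q_J$.*

(b) *$\operatorname{add}M=\{X\in\operatorname{Gen}M:\operatorname{Ext}(X,\operatorname{Gen}M)=0\}$.*

(c) *Every $X\in\operatorname{Gen}M$ is the cokernel of a monomorphism in $\operatorname{add}M$.*

*Proof.* If $\operatorname{Ext}(M,X)=0$, every map $\Bbbk Q_J\to X$ extends to $M^0$. This gives (a).

For $X\in\operatorname{Gen}M$, the kernel $K$ of the evaluation $M\otimes_\Bbbk\operatorname{Hom}(M,X)\to X$ satisfies $\operatorname{Ext}(M,K)=0$, so $K\in\operatorname{Gen}M$. If $\operatorname{Ext}(X,\operatorname{Gen}M)=0$, the evaluation splits, giving (b). In general $\operatorname{Ext}(K,\operatorname{Gen}M)=0$ by (F1), so (b) gives (c). ∎

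**(3)↔(4).** The map $M\mapsto\operatorname{Gen}M$ is onto by Proposition 3(b) and injective by Lemma 4(b).

**(2)↔(3).** For $M$ basic support tilting, put $\widehat M=M\oplus\bigoplus_{i\notin\operatorname{supp}M}P_i[1]$. By Lemma 4(a,b), a module compatible with $\widehat M$ lies in $\operatorname{add}M$. So $\widehat M$ is cluster-tilting. Any rigid object $M'\oplus P'[1]$ lies in $\operatorname{add}\widehat M$ for the $M$ with $\operatorname{Gen}M=\operatorname{Gen}M'$, again by Lemma 4(b). So there are no other basic cluster-tilting objects.

**(4)↔(5)=(6).** By Lemma 1, $\mathcal A\mapsto\operatorname{Gen}\mathcal A$ maps (5) to (4), and it is onto by Proposition 3(c). If $\operatorname{Gen}\mathcal A=\mathcal T$, then $U\in\mathcal A$ by Lemma 2. Each object of $\mathcal A$ is a quotient of some $U^m$ with kernel in $\mathcal A$. Hence $\mathcal A$ consists of the cokernels of maps in $\operatorname{add}U$, and is determined by $\mathcal T$. Therefore $\mathcal A=R^\perp$, which is semistable.

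From now on cluster-tilting objects are basic. For corresponding $T$, $\mathcal T$ and $\mathcal A$, we have shown:
$$\operatorname{add}T=\operatorname{add}(U\oplus R),\qquad \operatorname{add}U\cap\operatorname{add}R=0,\qquad\mathcal A=R^\perp,\qquad\mathcal A^\perp=U^\perp. \tag{$*$}$$

Moreover, $U$ is a projective generator of $\mathcal A$, and $\operatorname{Ext}$ is right exact on $\mathcal A$. By (F1), $\mathcal A\simeq\operatorname{rep}Q'$ for an acyclic quiver with $\operatorname{rk}\mathcal A:=|U|$ vertices. **Every result may therefore be applied inside any f.g. wide subcategory.** The classes of the simples of $\mathcal A$ are linearly independent, since their Euler matrix is unitriangular.

## 3. Ranks

The statements of this section are known. Lemma 6 is due to Geigle–Lenzing and Schofield [GL, S] and uses Bongartz's universal extension. The reduction to rank two in Lemma 7 is an idea of Schofield.

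**Lemma 5.** *A rigid object is determined by its class. The classes of the summands of a cluster-tilting object form a basis of $\mathbb Z^n$.*

*Proof.* For rigid $M\oplus P[1]$, the functional $\langle[M]-[P],-\rangle$ is positive on nonzero modules in $\operatorname{Gen}M$. It is $\le0$ on modules $Y$ with $\operatorname{Hom}(M,Y)=0$. So $\operatorname{Gen}M$ consists of the modules on all of whose nonzero quotients it is positive.

Two rigid objects of the same class thus generate the same torsion class. If it is nonzero, they share a summand by Lemma 2; cancel it and induct. If it is zero, use the independence of the $[P_i]$.

It follows that the classes of the distinct indecomposable summands of a rigid object are independent. If $M$ is support tilting on $J$, its summands span the classes of the injectives of $Q_J$ by Lemma 4(a,c), and hence span $\mathbb Z^J$. The $[P_i]$ with $i\notin J$ span $\mathbb Z^n/\mathbb Z^J$. ∎

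**Lemma 6.** *For any rigid object $L$, the wide subcategory $L^\perp$ is f.g. of rank $n-|L|$. Dually, so is ${}^\perp L$ when $L$ is a module.*

*Proof.* After deleting the vertices of the shifted summands, assume that $L$ is a module. Take universal extensions $0\to P_i\to V_i\to L^{m_i}\to0$, so that $\operatorname{Ext}(L,V_i)=0$. If $\operatorname{Ext}(L,X)=0$, all maps $P_i\to X$ extend to $V_i$. Hence
$$\{X:\operatorname{Ext}(L,X)=0\}=\operatorname{Gen}(V_1\oplus\dots\oplus V_n). \tag{$**$}$$
Let $V_i'$ be the largest submodule of $V_i$ in $\operatorname{Gen}L$. The modules $V_i/V_i'$ lie in $L^\perp$ and generate it.

The kernel $K$ of $L\otimes\operatorname{Hom}(L,V_i')\to V_i'$ satisfies $\operatorname{Ext}(L,K)=0$. Hence $\operatorname{Ext}(V_i,K)=0$, and then $\operatorname{Ext}(V_i',K)=0$. So $V_i'\in\operatorname{add}L$. The classes from $\operatorname{add}L$ and $L^\perp$ therefore span all the $[P_i]$, which gives $\operatorname{rk}L^\perp\ge n-|L|$. Orthogonality gives the reverse inequality. ∎

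We note three consequences.

* If $\mathcal A$ is f.g. wide, then $\mathcal A^\perp=U^\perp$ and ${}^\perp\mathcal A={}^\perp U$ are f.g. of rank $n-\operatorname{rk}\mathcal A$.
* Nested f.g. wide subcategories of equal rank coincide. To see this, take the larger to be $\operatorname{rep}Q$; then $|U|=n$ forces $R=0$ in $(*)$. In particular, ${}^\perp(\mathcal A^\perp)=\mathcal A$.
* A rigid module $M$ lies in ${}^\perp(M^\perp)$, which has rank $|M|$. So an exceptional module $E$ has $\langle E,E\rangle=1$, and $s_E=s_{[E]}$ is defined. It determines $E$ by Lemma 5.

**Lemma 7.** *A non-simple exceptional module $E$ is a non-simple object of some f.g. wide subcategory of rank two. For every exceptional $E$, the map $s_E$ is a reflection of $W$.*

*Proof.* A non-simple $E$ is supported on at least two vertices. So the support tilting module of $\operatorname{Gen}E$ has an indecomposable summand $C\not\cong E$. Take $\mathcal W={}^\perp((E\oplus C)^\perp)$. Since $C$ is a quotient of a power of $E$, the object $E$ is not simple in $\mathcal W$.

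In the basis of simples of $\mathcal W$, we have $[E]=(x,y)$ with $x,y\ge1$ and $x^2+y^2-mxy=1$, where $m$ counts the arrows of the quiver of $\mathcal W$. Say $x\le y$. Reflection in the second simple replaces $y$ by
$$y'=mx-y=(x^2-1)/y,\qquad 0\le y'<x .$$
Repeating this, we reach the class of a simple of $\mathcal W$. Both simples are exceptional and smaller than $E$, so induction on dimension finishes the proof. ∎

## 4. Noncrossing partitions

Put $c=s_1\cdots s_n$. A *factorization* is an expression as a product of reflections. Write $u\le v$ if $u$ is a prefix, or equivalently a suffix, of a shortest factorization of $v$. The noncrossing partitions are the elements $w\le c$. A *Hurwitz move* replaces adjacent factors $(t,t')$ by $(tt't,t)$ or $(t',t'tt')$.

**Proposition 8** ([IS], [BDSW]). *Hurwitz moves take every shortest factorization of $c$ to $(s_1,\dots,s_n)$.*

The proof is inspired by the description of reflection length by deletion of letters [D]; compare the cancellation norm of [BGKM].

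*Proof.* A *marked word* is a word $a_1\cdots a_m$ in the simple reflections, with some letters marked, whose unmarked letters have product $1$. Give position $p$ the *label* $u_pa_pu_p^{-1}$, where $u_p$ is the product of the unmarked letters before $p$. The labels of the marked positions, in order, multiply to $a_1\cdots a_m$. Every factorization arises in this way: write each factor as a palindrome and mark its middle letter.

Take a marked word for a shortest factorization of $c$. Transform the underlying word into $s_1\cdots s_n$ by the defining relations. We carry the marks along so that the factorization changes only by Hurwitz moves.

*Replacing $st$ by $ts$, or $sts$ by $tst$.* The subwords of any given length on the two sides represent the same set of group elements. So mark the new segment with the same number of marks and the same unmarked product. Labels outside the segment do not change. Inside it, we get two shortest factorizations of one element within a dihedral group of order $4$ or $6$. They have length at most two, and are equal or related by Hurwitz moves.

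*Inserting or deleting an unmarked $ss$.* The factorization does not change.

*Deleting an $ss$ that carries a mark.* Both letters have the same label $t$, so by minimality only one is marked. By (F3), another unmarked position $q$ has label $t$. Delete $ss$ and mark $q$. Removing an unmarked letter with label $t$ multiplies all later $u_p$ on the left by $t$, and we have removed two such letters. So the result is a marked word, the labels between the two places are conjugated by $t$, and the other labels are unchanged. The factor $t$ has moved past the intervening factors, conjugating them. This is a sequence of Hurwitz moves.

At the end every letter of $s_1\cdots s_n$ is marked, since no nonempty subword has product $1$. ∎

An *exceptional sequence* is a sequence $E_1,\dots,E_r$ of exceptional modules with $E_i\in E_j^\perp$ for $i<j$.

**Lemma 9** ([HK, §2]). *The product $w=s_{E_1}\cdots s_{E_r}$ depends only on the rational span $\Lambda$ of the $[E_i]$.*

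*Proof.* Let $x\in\mathbb Z^n$ and $x'=s_{E_{i+1}}\cdots s_{E_r}x$. Orthogonality gives
$$\langle E_i,wx\rangle=\langle E_i,s_{E_i}x'\rangle=-\langle x',E_i\rangle=-\langle x,E_i\rangle .$$
Thus $wx-x\in\Lambda$, and $\langle y,wx\rangle=-\langle x,y\rangle$ for all $y\in\Lambda$. The Euler form is unitriangular on $\Lambda$, so these conditions determine $wx$. ∎

For $\mathcal A$ f.g. wide, let $\operatorname{cox}\mathcal A$ be this product for any exceptional sequence of length $\operatorname{rk}\mathcal A$ in $\mathcal A$. The simples of $\mathcal A$, suitably ordered, form such a sequence. In particular, $\operatorname{cox}(\operatorname{rep}Q)=c$.

**Lemma 10.** *Every shortest factorization of $c$ comes from an exceptional sequence.*

*Proof.* By Proposition 8, it suffices to realize Hurwitz moves on exceptional sequences $E_1,\dots,E_n$. By repeated use of Lemma 6,
$$\mathcal V=\bigcap_{j<i}{}^\perp E_j\cap\bigcap_{j>i+1}E_j^\perp$$
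is f.g. of rank two. So $\mathcal V\cap E_i^\perp=\operatorname{add}Y$ and $\mathcal V\cap{}^\perp E_{i+1}=\operatorname{add}Z$, with $Y$ and $Z$ exceptional. Replacing $(E_i,E_{i+1})$ by $(Y,E_i)$ or $(E_{i+1},Z)$ gives an exceptional sequence. The product is unchanged by Lemma 9, so these are the two Hurwitz moves. ∎

**(5)↔(7).** If $\mathcal A\subseteq\mathcal B$, concatenating simples gives
$$c=\operatorname{cox}(\mathcal B^\perp)\,\operatorname{cox}(\mathcal A^\perp\cap\mathcal B)\,\operatorname{cox}\mathcal A,$$
where the last two terms multiply to $\operatorname{cox}\mathcal B$. By Lemma 7 this is a product of $n$ reflections, so it is shortest by Proposition 8. Hence $\operatorname{cox}\mathcal A\le\operatorname{cox}\mathcal B\le c$.

Conversely, suppose $\operatorname{cox}\mathcal A\le\operatorname{cox}\mathcal B$. Then some shortest factorization of $c$ begins with the reflections in the simples of $\mathcal B^\perp$ and ends with those in the simples of $\mathcal A$. Lemma 10 gives $\mathcal A\subseteq{}^\perp(\mathcal B^\perp)=\mathcal B$. In particular, $\operatorname{cox}$ is injective.

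Finally, by Lemma 10, any $w\le c$ equals $s_{E_1}\cdots s_{E_r}$ for some exceptional sequence $E_1,\dots,E_n$. Then $w=\operatorname{cox}\bigl(\bigcap_{j>r}E_j^\perp\bigr)$. So $\operatorname{cox}$ is a poset isomorphism. ∎

## 5. The Cambrian lattice

Let $Q$ be a disjoint union of Dynkin quivers, and let $c_J$ be the subword of $c$ on $J$. An element of $W$ is *sortable* if it has a reduced word $c_{J_1}\cdots c_{J_m}$ with $J_1\supseteq\dots\supseteq J_m$. Such a word is automatically Reading's sorting word, since a skipped letter never reappears. As in [IT], the Cambrian lattice is the set of sortable elements, ordered by inclusion of the sets $\operatorname{Inv}(w)=\{\beta>0:w^{-1}\beta<0\}$ of roots [R].

Let $\mathcal P$ and $\mathcal I$ be the sets of indecomposable projectives and injectives. We use these standard facts [ASS, BB].

* Dimension vectors identify indecomposables with positive roots (Gabriel).
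* The translation $\tau$ is a bijection from non-projective to non-injective indecomposables and preserves Hom spaces. It acts on roots as $c$, and $c[P_i]=-[I_i]$.
* $\operatorname{Inv}(w)$ determines $w$. Coxeter lengths add in $uv$ iff $\operatorname{Inv}(u^{-1})\cap\operatorname{Inv}(v)=\emptyset$, and then $\operatorname{Inv}(uv)=\operatorname{Inv}(u)\sqcup u\operatorname{Inv}(v)$.

Thus $\operatorname{Inv}(c)=\mathcal I$ and $\operatorname{Inv}(c^{-1})=\mathcal P$, which gives:

**(A)** Lengths add in $cv$ iff $\operatorname{Inv}(v)\cap\mathcal P=\emptyset$. In that case $\operatorname{Inv}(cv)=\mathcal I\sqcup\tau\operatorname{Inv}(v)$.

Torsion classes, viewed as sets of indecomposables, obey the same rule:

**(B)** The map $\mathcal S\mapsto\mathcal I\sqcup\tau\mathcal S$ is a bijection from torsion classes disjoint from $\mathcal P$ to torsion classes containing $\mathcal I$.

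Indeed, a torsion pair is a pair $(\mathcal S,\mathcal F)$ of sets of indecomposables, each the Hom-orthogonal of the other. No non-projective indecomposable maps nontrivially to a projective. So deleting $\mathcal P$ from $\mathcal F$ identifies the torsion pairs having $\mathcal S\cap\mathcal P=\emptyset$ with the pairs of mutual orthogonals among non-projectives. Dually, deleting $\mathcal I$ identifies the torsion pairs having $\mathcal I\subseteq\mathcal S$ with such pairs among non-injectives. The bijection $\tau$ matches the two.

**(4)↔(8).** We show, by induction on size, that *the torsion classes are exactly the inversion sets of sortable elements.* The empty set corresponds to $1$.

Given a nonzero torsion class $\mathcal T$, restrict $Q$ to its support. Then $\mathcal I\subseteq\mathcal T$ by Lemma 4(a), so $\mathcal T=\mathcal I\sqcup\tau\mathcal S$ by (B). By induction, $\mathcal S=\operatorname{Inv}(v)$ with $v$ sortable. By (A), $cv$ is sortable and $\operatorname{Inv}(cv)=\mathcal T$.

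Given a sortable $w\ne1$, restrict $Q$ to $J_1$. Then $w=cv$ with $v$ sortable and lengths adding. By induction $\operatorname{Inv}(v)$ is a torsion class, and by (A) and (B) so is $\operatorname{Inv}(w)$. ∎

## 6. Clusters

Write $a_+=\max(a,0)$. Mutation at $k$ of a seed $(x,(b_{ij}))$, with $(b_{ij})$ skew-symmetric, replaces $x_k$ by $x_k'$ and negates row and column $k$. The remaining rules are
$$x_kx_k'=\prod_jx_j^{(b_{kj})_+}+\prod_jx_j^{(-b_{kj})_+},\qquad b'_{ij}=b_{ij}+b_{ik}(b_{kj})_++(-b_{ik})_+b_{kj}\quad(i,j\ne k).$$
The initial seed consists of indeterminates $x_1,\dots,x_n$ and $b_{ij}=\#(j\to i)-\#(i\to j)$. The opposite sign convention gives the same clusters. The only theorem on cluster algebras that we use is the **Laurent phenomenon** [FZ, Theorem 3.1]: every cluster variable is a Laurent polynomial over $\mathbb Z$ in the variables of any cluster.

### Mutation

Let $T=T_1\oplus\dots\oplus T_n$ be cluster-tilting. Define its *dual basis* by $\langle T_i,\gamma_j\rangle=\delta_{ij}$, and its matrix $B(T)$ by
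$$b_{ij}=\omega(\gamma_i,\gamma_j),\qquad\text{where }\ \omega(x,y)=\langle x,y\rangle-\langle y,x\rangle .$$
This way of encoding exchange matrices follows [ST]. For $T=H[1]$ we have $\gamma_j=-e_j$, so $B(H[1])$ is the initial matrix.

By Lemma 6, $(T/T_j)^\perp=\operatorname{add}S_j$ for an exceptional module $S_j$. Its class is primitive, so $\gamma_j=\pm[S_j]$.

**Lemma 11.** *In the notation of $(*)$, $\gamma_j>0$ iff $T_j\in\operatorname{add}U$. The $S_j$ with $\gamma_j>0$ are the simples of $\mathcal A$, and the others are the simples of $\mathcal A^\perp$. Hence $\langle\gamma_i,\gamma_j\rangle=0$ if $\gamma_i>0>\gamma_j$, and $\langle\gamma_i,\gamma_j\rangle\le0$ if $i\ne j$ and the signs agree.*

*Proof.* Every module satisfies $[X]=\sum_j\langle T_j,X\rangle\gamma_j$. For $X\in\mathcal A=R^\perp\subseteq\mathcal T$, the coefficients are $\ge0$, and they vanish unless $T_j\in\operatorname{add}U$. For these $j$ we have $S_j\in\mathcal A$. So $[S_j]=\gamma_j$, and $S_j$ has no proper nonzero subobject in $\mathcal A$. By rank, these are all the simples.

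The same argument applies to $\mathcal A^\perp=U^\perp$. There the coefficients are $\le0$, because $\operatorname{Hom}(\mathcal T,U^\perp)=0$. ∎

**Lemma 12.** *$T/T_k$ has exactly one other completion $T'=T/T_k\oplus T_k'$. If $\varepsilon$ is the sign of $\gamma_k$, then*
$$\gamma_k'=-\gamma_k,\qquad\gamma_j'=\gamma_j+(\varepsilon b_{kj})_+\gamma_k\quad(j\ne k),\qquad[T_k]+[T_k']=\sum_j(\varepsilon b_{kj})_+[T_j].$$
*Moreover, $B(T')$ is the mutation of $B(T)$ at $k$.*

*Proof.* For existence, delete vertices so that $L=T/T_k$ is a module. The f.g. torsion classes $\operatorname{Gen}L$ and $(**)$ both give completions of $L$, by Lemma 4(b). They differ, since only the second contains $S_k$.

Any complement $X$ has $\langle X,S_k\rangle=\pm1$. If two complements give the same value, their classes differ by an integer combination of the $[T_j]$ with $j\ne k$, so they are isomorphic by Lemma 5. This proves uniqueness and $\gamma_k'=-\gamma_k$.

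Duality gives $\gamma_j'=\gamma_j+m\gamma_k$ for an integer $m=m_j$. So $b'_{kj}=-b_{kj}$, the claims are symmetric in $T$ and $T'$, and we may assume $\gamma_k>0$. Put $a=\langle\gamma_k,\gamma_j\rangle$ and $b=\langle\gamma_j,\gamma_k\rangle$. From $\langle\gamma_j',\gamma_j'\rangle=1$ we get
$$m(a+b+m)=0.$$
Lemma 11 for $T'$ gives $b+m\ge0$, with equality if $\gamma_j'>0$. It also gives $a+m\ge0$ if $\gamma_j'<0$. Now apply Lemma 11 to $T$.

* If $\gamma_j>0$, then $a,b\le0$. So $m\ge0$ and $\gamma_j'>0$. Hence $m=-b$ and $ab=0$.
* If $\gamma_j<0$, then $a=0$. Here $m<0$ would give $\gamma_j'<0$ and so $m\ge0$, a contradiction. Thus $m\ge0$, $b+m\ge0$ and $m(b+m)=0$.

In both cases $m=(a-b)_+=(b_{kj})_+$. Pairing with the basis $\gamma'$ verifies the formula for $[T_k]+[T_k']$. Expanding $\omega(\gamma_i',\gamma_j')$ gives the matrix mutation rule. ∎

Put $d(X)=[X]$ for a module $X$, and $d(P_v[1])=-e_v$.

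**Lemma 13.** *With the maximum taken in each coordinate,*
$$d(T_k)+d(T_k')=\max\Bigl(\sum_j(b_{kj})_+\,d(T_j),\ \sum_j(-b_{kj})_+\,d(T_j)\Bigr).$$

*Proof.* By symmetry assume $\gamma_k=[S]>0$, where $S=S_k$. Then $T_k$ is a module. Let $J$ be the support of the module part of $T$. If $i\notin J$, then $P_i[1]=T_l$ for some $l\ne k$, and coordinate $i$ reads $0=\max(-(b_{kl})_+,-(-b_{kl})_+)$, which is true.

Let $i\in J$, and let $I$ be the injective of $\operatorname{rep}Q_J$ at $i$. Then $d_i(T_j)=\langle T_j,I\rangle$ for all $j$, so $[I]=\sum_jd_i(T_j)\gamma_j$. In coordinate $i$, the first sum equals $\langle T_k,I\rangle+\langle T_k',I\rangle$ by Lemma 12. The second sum minus the first equals $\omega(I,S)$. So we must show
$$d_i(T_k')=\langle T_k',I\rangle+\omega(I,S)_+ .$$
Let $M$ be the module part of $T/T_k$.

Suppose $T_k'$ is a module. Then $M\oplus T_k'$ has support $J$. Since $\gamma_k'<0$, Lemma 11 shows that $M$ generates $T_k'$, so $M$ has support $J$. As $\operatorname{Hom}(M,S)=0$, the module $S$ is not injective on $Q_J$. Quotients of injectives are injective, so $\operatorname{Hom}(I,S)=0$. Hence $\omega(I,S)\le0$, as required.

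Suppose $T_k'=P_v[1]$. Then $v\in J$ and $M$ vanishes at $v$, so $S$ is the injective of $Q_J$ at $v$. Let $p(v,i)$ count paths from $v$ to $i$ in $Q_J$. Then $\langle T_k',I\rangle=-p(v,i)$, and acyclicity gives
$$\omega(I,S)_+=(p(v,i)-p(i,v))_+=p(v,i)-\delta_{iv}.\qquad∎$$

**Lemma 14** ([BMRRT], [H]). *Any two cluster-tilting objects are connected by mutations.*

*Proof.* As in [H], we combine induction on $n$ with a descent on dimension. The case $n\le1$ is clear.

*Step 1: objects $T,\widetilde T$ with a common summand $E=T_n=\widetilde T_n$ are connected.* By Lemmas 6 and 11, the $S_j$ with $j<n$ are the simples of
$$\mathcal A'=(R\oplus E)^\perp\quad\text{and}\quad(U\oplus E)^\perp,$$
according to the sign of $\gamma_j$. The second category lies in $\mathcal A'^\perp\cap E^\perp$ and has the same rank, so it equals it. By Lemma 11 applied inside $E^\perp$, the vectors $\gamma_1,\dots,\gamma_{n-1}$ form the dual basis of a cluster-tilting object of $E^\perp$. The same holds for $\widetilde T$.

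By induction, mutations in $E^\perp$ connect these two dual bases. The rule in Lemma 12 involves only signs and the Euler form. So the same mutations take $T$ to an object $T''$ containing $E$, with $\gamma_j''=\widetilde\gamma_j$ for $j<n$ after reordering. Then $[T_j'']-[\widetilde T_j]\in\mathbb Z[E]$, and $T''\cong\widetilde T$ by Lemma 5.

*Step 2: a non-simple exceptional module $E$ is compatible with a smaller exceptional module.* Work in the rank-two category of Lemma 7, with $m$ arrows $1\to2$ and $[E]=(x,y)$. By duality assume $x\le y$. There $E^\perp=\operatorname{add}S$, and direct calculation gives $[S]=(y',x)$ and $\langle S,E\rangle=m$.

By Lemma 12, $E$ has a complement $X$ with $\langle X,S\rangle=1$, necessarily a module. Then $[X]=[S]+t[E]$ with $t=\langle E,X\rangle\ge0$. The equation $1=\langle X,X\rangle=1+mt+t^2$ forces $t=0$. Since $y'<x\le y$, the module $X$ is smaller than $E$.

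Every rigid object extends to a cluster-tilting object. So by Step 1, each indecomposable rigid object determines one mutation class, and compatible ones determine the same class. Step 2 leads from any exceptional module to a simple module. That is compatible with $P_v[1]$ for any other vertex $v$. Hence the only class is that of $H[1]$. ∎

### The bijection (1)↔(2)

Attach $x_i$ to the summand $P_i[1]$ of $H[1]$, and mutate seeds and cluster-tilting objects in parallel. By Lemma 12, a seed reached together with $T$ has matrix $B(T)$, and its variables are attached to the summands of $T$.

For a cluster variable $z$, let $-d_i(z)$ be the lowest exponent of $x_i$ in its Laurent expansion. Every cluster variable is a ratio of polynomials with nonnegative coefficients, so lowest terms never cancel in an exchange relation. The vectors $d(z)$ therefore satisfy the recurrence of Lemma 13, with the same initial values. Thus
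$$d(z)=d(T_j)\quad\text{whenever $z$ is attached to $T_j$.}\tag{$\dagger$}$$
By Lemma 5, a cluster determines its object $T$. This defines the map (1)→(2), which is the denominator map of [BMRT]. It is onto by Lemma 14.

For injectivity, first suppose that a cluster $y$ is reached together with $H[1]$, with $y_i$ attached to $P_i[1]$. By $(\dagger)$,
$$y_i=x_if_i(x)\quad\text{with }f_i\in\mathbb Z[x_1,\dots,x_n].$$
The seed of $y$ has the initial matrix. So we may regard it as initial and reverse the mutations, obtaining $x_i=y_ig_i(y)$ for a polynomial $g_i$ over $\mathbb Z$. Then $f_i(x)\,g_i(y(x))=1$ in $\mathbb Z[x_1,\dots,x_n]$, so $f_i=\pm1$. Since $y_i$ is positive at $(1,\dots,1)$, we get $y_i=x_i$.

Now let two seeds be reached together with the same $T$. By Lemma 14, choose mutations from $T$ to $H[1]$ and apply them to both seeds. Both become the initial seed, with the same attachment. Mutation is invertible, so the two seeds were equal.

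This completes the proof of the Theorem. ∎
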